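\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{{\rm e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\db}{\bar\partial}
\newcommand{\ess}{\sigma_{\rm ess}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The Mass Gap of Graphene]{Nonconstant Electric Potentials Always Narrow the Mass Gap of Graphene}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that every nonzero, locally bounded electric potential puts
  spectrum into the gap of the massive Dirac operator in the plane,
  whatever its sign, size and behavior at infinity. The potential on a
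  single disc gives a lower bound of optimal order on the depth of this
  spectrum. A bounded potential keeps the gap free of essential spectrum
  if and only if it tends weakly to zero at infinity.
\end{abstract}

\maketitle

\section{Introduction}

The standard model for one valley of gapped graphene is the planar Dirac
operator with mass $m>0$, whose spectrum omits the interval $(-m,m)$. Gates,
impurities and superlattices add an electric potential $V$. A well tends to
pull states into the gap from above, and a barrier tends to push them in from
below. When both are present they compete. Is there a nontrivial arrangement,
possibly strong and spread over the whole plane, that leaves the gap intact?

For Schr\"odinger operators on a lattice the analogous question has been
answered. Killip and Simon \cite[Thm.~8]{KS} proved that a potential on $\Z$
which creates no spectrum outside the free band is zero. Damanik et al
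\cite{DHKS} extended this to $\Z^2$ and showed that a potential which creates
no essential spectrum outside the band tends to zero. Damanik, Killip and Simon
\cite{DKS} obtained a continuum version of the first result for the pair
$-\Delta\pm V$. For Dirac operators, the results known to us concern special
classes of potentials. Planar dipoles bind infinitely many states (Cuenin and
Siedentop \cite{CS}, Rademacher and Siedentop \cite{RS}), and weakly coupled
eigenvalues on the line were found by Cuenin and Siegl \cite{CuS} and Aldunate
et al \cite{AGV}. Schmidt and Umeda \cite{SU} asked whether an electric
potential can open a gap of the massless operator, and excluded this under
structural assumptions. A gap longer than $2m$ would lead back to their
question, but a gap of length exactly $2m$ would not.

The argument of \cite{DHKS,DKS} plays the two band edges against each other,
using a logarithmic cut-off as the main part of the trial function. The edges
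of the Dirac gap lie in the interior of the spectrum. They become accessible to
the variational principle after squaring the operator, as in \cite{CS}. This,
however, produces a term $V^2$ with the unfavorable sign at both edges. Unless
$V$ is small and decays, a trial function chosen in advance cannot control it.

In this paper we answer the question in the negative for all locally bounded
potentials (Theorem~\ref{thm:rigidity}). In particular, the free operator is
determined by its spectrum as a set, and every gap is shorter than $2m$ unless
$V$ is constant. The result is quantitative and local: no choice of $V$ outside
a disc can undo the effect of $V$ inside. From the same estimate we obtain a
converse of Weyl's essential spectrum theorem (Theorem~\ref{thm:weyl}) and a
criterion for infinitely many eigenvalues in which the sign of $V$ plays no
role (Theorem~\ref{thm:many}). In three dimensions the main theorem is false,
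but its consequence for periodic potentials survives (Theorem~\ref{thm:3d}).

Our substitute for the logarithmic cut-off is the zero mode of an auxiliary
superconducting vortex, known in physics from Jackiw and Rossi \cite{JR} and Fu
and Kane \cite{FK}. It exists for every $V$ because of the mod~$2$ index of
Atiyah and Singer \cite{AS}; the skew localizer of Doll and Schulz-Baldes
\cite{DS} is a related construction. To estimate it we use the quadratic
identity behind the Weierstrass representation of surfaces (Konopelchenko
\cite{Ko}), from which $V$ drops out. The new point is that an intact gap splits
the zero mode into two pieces, each of which obeys such an identity.

We fix some notation. The potential $V$ is always real-valued. With the Pauli
matrices $\sigma=(\sigma_1,\sigma_2)$ and $\sigma_3$ we set
\begin{equation}\label{eq:ops}
  A=-\I\sigma\cdot\nabla,\qquad H=A+V,\qquad D_0=A+m\sigma_3,\qquad D=D_0+V
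\end{equation}
in $L^2(\R^2,\C^2)$. If $V\in L^\infty_{\rm loc}$, then $D$ is essentially
self-adjoint on $C_0^\infty$, since elements of the maximal domain lie in
$H^1_{\rm loc}$ and can be cut off with an error that is small in the graph
norm. We keep the letter $D$ for the closure. The scalar product
$(\cdot,\cdot)$ is linear in the second argument, and $\|\cdot\|_G$ is the
$L^2$ norm on a set $G$. We write $z=x_1+\I x_2=r\e^{\I\theta}$,
$\partial=(\partial_1-\I\partial_2)/2$ and $\db=(\partial_1+\I\partial_2)/2$,
so that $A\phi=-2\I(\partial\phi_2,\db\phi_1)$. Open balls are denoted by
$B(x,\rho)$, and $B_\rho=B(0,\rho)$. The size of $V$ on a disc is measured by
its $H^{-1}$ norm,
\[
  N(x,\rho):=\sup\Big\{\Big|\int Vg\Big| :
  g\in C_0^\infty(B(x,\rho)),\ \|g\|_{H^1}\le1\Big\}.
\]

\section{Vortex solutions}

The time reversal $T\phi:=(\overline{\phi_2},-\overline{\phi_1})$ is
antiunitary, commutes with $A$ and $V$, and satisfies $T^2=-1$. If
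$\phi\in H^1_{\rm loc}$, multiplying the two components of $H\phi$ by $\phi_2$
and $\phi_1$ and subtracting gives
\begin{equation}\label{eq:law}
  \db(\phi_1^2)-\partial(\phi_2^2)=\I\big((H\phi)_2\,\phi_1-(H\phi)_1\,\phi_2\big).
\end{equation}
We shall mostly test this identity with functions
$\varphi=b(r)\e^{-\I\theta}$, for which
\begin{equation}\label{eq:polar}
  \db\varphi=\tfrac12(b'+b/r),\qquad
  \partial\varphi=\tfrac12\e^{-2\I\theta}(b'-b/r).
\end{equation}
Given $L>0$, let $\ell(r):=\log(L/r)$ and $\Lambda:=\{L/\e<r<L\}$.

\begin{theorem}[Existence of a vortex solution]\label{thm:vortex}
  Let $V$ be bounded on $B_L$. Let $a$ be a positive measurable function on
  $(0,L)$ which is bounded on $(0,L/\e)$ and equals $1/(r\ell)$ on $[L/\e,L)$,
  and set $\omega:=a(r)\e^{\I\theta}$. Then there is a nonzero
  $\psi\in H^1_0(B_L,\C^2)$ with
  \begin{equation}\label{eq:vortex}
    \I H\psi=\omega T\psi\quad\text{in }B_L,\qquad
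    \|a\psi\|_\Lambda\le\frac{2\e}{L}\|\psi\|_\Lambda .
  \end{equation}
\end{theorem}

\begin{proof}
  \underline{Step 1:} Regard $L^2(\R^2,\C^2)$ as a real Hilbert space with the
  scalar product $\re(\cdot,\cdot)$. Then $\I H$ is skew-symmetric. So is $wT$
  for any complex function $w$, because
  $(\phi,wT\psi)=\int w\,\overline{(\phi_1\psi_2-\phi_2\psi_1)}$. For
  $\varepsilon>0$ let $K:=\I A-\varepsilon zT$. On Schwartz functions,
  \[
    -K^2\phi=(-\Delta+\varepsilon^2r^2)\phi-2\varepsilon(\overline{\phi_1},0).
  \]
  This is a direct sum of harmonic oscillators, shifted by $-2\varepsilon$ on
  the real part of $\phi_1$, by $2\varepsilon$ on its imaginary part, and not at
  all on $\phi_2$. Its eigenspaces are finite-dimensional and invariant under
  $K$. Hence $K$ is skew-adjoint on $\{\phi\in H^1:r\phi\in L^2\}$ and has
  compact resolvent. Its kernel consists of the real multiples of
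  $(\e^{-\varepsilon r^2/2},0)$.

  Let $S$ be bounded and skew-adjoint. The eigenvalues of the complexification
  of $K+tS$ depend continuously on $t\in[0,1]$, and the nonzero ones occur in
  pairs $\pm\I\lambda$ of equal multiplicity. The dimension of the kernel
  therefore stays odd, and $K+S$ has a nontrivial kernel.

  \underline{Step 2:} Replace $V$ by zero outside $B_L$. For $n\ge\e/L$ let
  $a_n:=\min(a,n)$ if $r<L$ and $a_n:=nr/L$ if $r\ge L$, and set
  $\omega_n:=a_n\e^{\I\theta}$. Since $\omega_n-nz/L$ is bounded, Step~1 yields
  a normalized $\psi^{(n)}\in H^1$ with $r\psi^{(n)}\in L^2$ and
  $\I H\psi^{(n)}=\omega_nT\psi^{(n)}$. For $\phi=\psi^{(n)}$ the right hand
  side of \eqref{eq:law} equals $-\omega_n|\psi^{(n)}|^2$.

  On $[L/\e,L)$ the function $a$ increases from $\e/L$ to infinity and satisfies
  $a'+a/r=a^2$. Thus, for $r>L/\e$, we have $a_n'\ge0$ and
  $a_n'+a_n/r\le a_n^2$. Test \eqref{eq:law} with $b=a_n-\e/L$ for $r>L/\e$ and
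  $b=0$ otherwise. By \eqref{eq:polar},
  \[
    \int_{r>L/\e}a_n\Big(a_n-\frac{\e}{L}\Big)|\psi^{(n)}|^2
    \le\frac12\int_{r>L/\e}a_n^2|\psi^{(n)}|^2 ,
  \]
  and the Cauchy--Schwarz inequality gives
  \begin{equation}\label{eq:layer}
    \|a_n\psi^{(n)}\|_{\{r>L/\e\}}\le\frac{2\e}{L}\|\psi^{(n)}\|_{\{r>L/\e\}}.
  \end{equation}

  \underline{Step 3:} By \eqref{eq:layer} and the equation,
  $\|\nabla\psi^{(n)}\|=\|A\psi^{(n)}\|$ is bounded and
  $\|r\psi^{(n)}\|_{\{r>L\}}\to0$. A subsequence converges in $L^2$, and weakly
  in $H^1$, to a normalized function $\psi$ that vanishes outside $B_L$. Hence
  $\psi\in H^1_0(B_L)$. The equation passes to the limit in the sense of
  distributions in $B_L$, and the inequality follows from Fatou's lemma.
\end{proof}

\begin{remark}
  For $V=0$ a solution is $(\exp(-\int_0^ra),0)$. Wherever $a=1/(r\ell)$, this
  is a multiple of the logarithmic cut-off $\ell$. One may think of $\psi$ as a
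  version of that cut-off which has adapted itself to the potential.
\end{remark}

\section{Existence of trial functions}

The following local statement is the source of all our results in the plane.
Note that its constant does not involve the size of $V$ outside $B(x,8\rho)$.

\begin{theorem}\label{thm:local}
  For all $m,M>0$ there is a constant $C_0=C_0(m,M)\ge16$ with the following
  property. Let $\rho\ge1$ and $L\ge C_0\rho$. Assume that $V$ is bounded on
  $B(x,L)$, that $|V|\le M$ on $B(x,8\rho)$, and that
  \[
    N(x,\rho)^2\log(L/\rho)\ge C_0 .
  \]
  Then there is $\phi\in C_0^\infty(B(x,L),\C^2)$ with
  $\|D\phi\|^2<(m^2-L^{-2})\|\phi\|^2$.
\end{theorem}

\begin{proof}
  We take $x=0$ and put
  \[
    R:=4\rho,\qquad \kappa:=1/L,\qquad \eta:=1/\ell(R),
    \qquad\text{so that }\kappa R=\e^{-1/\eta}.
  \]
  The letter $C$ and the symbol $O$ refer to constants that depend only on $m$
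  and $M$. By choosing $C_0$ large we can make $\eta$ smaller than any given
  such constant; in particular $\eta\le1/2$ and $2R\le L/\e$. Suppose that no
  $\phi$ as in the theorem exists. We shall prove that
  \begin{equation}\label{eq:goal}
    N(0,\rho)^2\le C\eta .
  \end{equation}
  Since $\eta\le2/\log(L/\rho)$, this contradicts the hypothesis if $C_0>2C$.

  Apply Theorem~\ref{thm:vortex} with $a=\kappa$ for $r<R$ and $a=1/(r\ell)$ for
  $R\le r<L$, and set
  \[
    F:=\|H\psi\|^2=\|a\psi\|^2>0 .
  \]
  We have $a\ge\kappa$ everywhere, $a$ decreases on $[R,L/\e]$, and
  $a(R)=\eta/R$.

  \underline{Step 1:} We split $\psi$ into two parts. Let
  $Q[\phi]:=\|H\phi\|^2+\kappa^2\|\phi\|^2$. Since $A$ anticommutes with
  $\sigma_3$, our assumption says that
  \[
    Q[\phi]+2m(\phi,V\sigma_3\phi)=\|D\phi\|^2-(m^2-\kappa^2)\|\phi\|^2\ge0,
    \qquad\phi\in H^1_0(B_L).
  \]
  Replacing $\phi$ by $T\phi$ preserves $Q[\phi]$ and changes the sign of the
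  second term. Thus $2m|(\phi,V\sigma_3\phi)|\le Q[\phi]$, and by polarization
  $2m|(\phi,V\sigma_3\psi)|\le Q[\phi]^{1/2}Q[\psi]^{1/2}$. Now replace $\phi$
  by $\sigma_3\phi$, and use $H\sigma_3=-\sigma_3(A-V)$ and $Q[\psi]\le2F$. This
  gives
  \[
    2m|(\phi,V\psi)|\le\sqrt{2F}\,\|(A-V-\I\kappa)\phi\|,
    \qquad\phi\in C_0^\infty(B_L).
  \]
  By the Riesz representation theorem there is $v\in L^2(B_L,\C^2)$ with
  \begin{equation}\label{eq:v}
    (A-V+\I\kappa)v=-V\psi\quad\text{in }B_L,\qquad \|v\|^2\le\frac{F}{2m^2}.
  \end{equation}
  By ellipticity $v\in H^1_{\rm loc}(B_L)$. With $u:=\psi-v$ we obtain
  \begin{equation}\label{eq:system}
    Au+Vv=H\psi+\I\kappa v,\qquad Av+Vu=-\I\kappa v .
  \end{equation}
  Because $A$ is off-diagonal, these equations give the action of $H$ on the
  spinors $(u_1,v_2)$ and $(v_1,u_2)$. Inserting them and \eqref{eq:vortex} into
  \eqref{eq:law}, we find
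  \begin{align*}
    \db(u_1^2)-\partial(v_2^2)&=-\omega\overline{\psi_1}u_1-\kappa v_2\psi_1
      =:-\omega|\psi_1|^2+h_1,\\
    \db(v_1^2)-\partial(u_2^2)&=-\omega\overline{\psi_2}u_2+\kappa v_1\psi_2
      =:-\omega|\psi_2|^2+h_2,
  \end{align*}
  where $|h_j|\le2a|\psi_j||v|$. The squares and the right hand sides are
  integrable on $B_L$. Hence, for every Lipschitz function $\varphi$ that
  vanishes on $\partial B_L$,
  \begin{align}
    \int\varphi\,\omega|\psi_1|^2
      &=\int\big(u_1^2\,\db\varphi-v_2^2\,\partial\varphi+\varphi h_1\big),
      \label{eq:one}\\
    \int\varphi\,\omega|\psi_2|^2
      &=\int\big(v_1^2\,\db\varphi-u_2^2\,\partial\varphi+\varphi h_2\big).
      \label{eq:two}
  \end{align}

  \underline{Step 2:} We derive rough bounds in $B_R$. Since $|V|\le M$ on
  $B_{2R}$, \eqref{eq:v} and \eqref{eq:system} imply
  \begin{equation}\label{eq:Au}
    \|Au\|_{B_{2R}}\le C\sqrt F .
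  \end{equation}
  On the annulus $R<r<2R$ we have $a\ge\eta/(2R)$, so the norm of $u$ there is
  at most $CR\sqrt F/\eta$. Let $\chi\in C_0^\infty(B_{2R})$ equal one on $B_R$,
  with $0\le\chi\le1$ and $|\nabla\chi|\le2/R$. Then, using Poincar\'e's
  inequality for the second bound,
  \begin{equation}\label{eq:rough}
    \|\nabla(\chi u)\|=\|A(\chi u)\|\le\frac{C\sqrt F}{\eta},\qquad
    \|\chi u\|\le\frac{CR\sqrt F}{\eta}.
  \end{equation}
  An integration by parts shows that
  $\int|g|^2/|z-\zeta|\le2\|g\|\|\nabla g\|$ for $g\in H^1(\R^2)$ and
  $\zeta\in\C$. As $\psi=u+v$ and $\kappa R=\e^{-1/\eta}$, it follows that
  \begin{equation}\label{eq:core}
    \kappa^2\int_{B_R}|\psi|^2\le C\eta F,\qquad
    \kappa\int_{B_R}\frac{|\psi|^2}{\max(1/2,|z-\zeta|)}\le CF .
  \end{equation}

  \underline{Step 3:} Next we show that $\psi_2$ is small. Let
  $\beta:=\min(1,\ell)$ and take $\varphi=\bar z\beta$ in \eqref{eq:two}. The
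  weight $\varphi\omega=ra\beta$ lies in $[0,1]$ and equals one on $\Lambda$.
  Moreover $|\db\varphi|\le1$ and $|\partial\varphi|=\frac12 1_\Lambda$. Hence
  $G:=\int ra\beta|\psi_2|^2$ satisfies
  \[
    G\le\|v\|^2+\tfrac12\big(\sqrt G+\|v\|\big)^2+2\sqrt G\,\|v\|,
  \]
  and therefore
  \begin{equation}\label{eq:G}
    G\le49\|v\|^2\le CF .
  \end{equation}

  \underline{Step 4:} We claim that
  \begin{equation}\label{eq:F}
    F\le\frac{C\eta}{R^2}\Big|\int_{B_R}u_1^2\Big| .
  \end{equation}
  Take $\varphi=b(r)\e^{-\I\theta}$ with
  \[
    b(r):=\begin{cases}\eta r/R^2,& r\le R,\\
      r^{-1}\min(\ell,1/\ell),& R\le r\le L.\end{cases}
  \]
  This function is Lipschitz, vanishes at $r=L$, and satisfies $b\le\eta$. In
  $B_R$ we have $\db\varphi=\eta/R^2$ and $\partial\varphi=0$. For $r>R$ we have
  $ab=r^{-2}\min(1,\ell^{-2})$, and \eqref{eq:polar} gives
  \[
    |\db\varphi|=\tfrac12ab,\qquad ab\le\eta^2,\qquad
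    |\partial\varphi|\le2\eta,\qquad b\le\eta r\beta .
  \]
  Put $X_j:=\int_{r>R}ab|\psi_j|^2$. Then $X_2\le\eta G\le C\eta F$ by
  \eqref{eq:G}. The left hand side of \eqref{eq:one} is at least $X_1$, so
  \[
    X_1\le\frac{\eta}{R^2}\Big|\int_{B_R}u_1^2\Big|
    +\frac12\int_{r>R}ab|u_1|^2+2\eta\|v\|^2+2\eta\sqrt F\|v\| .
  \]
  Here $\int_{r>R}ab|u_1|^2\le X_1+2\eta\sqrt F\|v\|+\eta^2\|v\|^2$, whence
  \[
    X_1\le\frac{2\eta}{R^2}\Big|\int_{B_R}u_1^2\Big|+C\eta F .
  \]
  Finally, $a^2=ab$ for $R<r<L/\e$, while $ab\ge L^{-2}$ on $\Lambda$. The
  inequality in \eqref{eq:vortex} thus gives
  \[
    F\le\kappa^2\int_{B_R}|\psi|^2+4\e^2(X_1+X_2).
  \]
  We insert \eqref{eq:core} and the bounds for $X_1$ and $X_2$. For small $\eta$
  the terms $C\eta F$ can be absorbed, and \eqref{eq:F} follows.

  \underline{Step 5:} We compute averages of $u_1^2$. Let $|\zeta|\le R/2$,
  $s\ge1/2$ and $B(\zeta,s)\subset B_R$. In \eqref{eq:one} take
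  \[
    \varphi=\beta\varphi_0,\qquad
    \varphi_0(z):=\frac{\bar z-\bar\zeta}{\max(s,|z-\zeta|)^2}.
  \]
  Then $\db\varphi=s^{-2}1_{B(\zeta,s)}+\varphi_0\db\beta$, and $\varphi$ and
  $\partial\varphi$ are bounded by an absolute constant. The term
  $\varphi_0\db\beta$ is supported in $\Lambda$, where its modulus is at most
  $r^{-2}\le\min(1,a^2)$. Hence the right hand side of \eqref{eq:one} equals
  $s^{-2}\int_{B(\zeta,s)}u_1^2+O(F)$. On the left hand side, $B_R$ contributes
  $O(F)$ by \eqref{eq:core}, and $\varphi_0=1/(z-\zeta)$ outside $B_R$.
  Therefore
  \begin{equation}\label{eq:cauchy}
    \frac1{s^2}\int_{B(\zeta,s)}u_1^2
    =\int_{r>R}\frac{z}{z-\zeta}\,\frac{a\beta}{r}|\psi_1|^2+O(F).
  \end{equation}
  Let $\mu:=\int_{r>R}r^{-1}a\beta|\psi_1|^2$. For $\zeta=0$ and $s=R$,
  \eqref{eq:cauchy} and \eqref{eq:F} give $F\le C\eta(\mu+F)$, so that
  $F\le C\eta\mu$. In particular $\mu>0$. After multiplying $\psi$, $u$ and $v$
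  by a positive number we may assume $\mu=1$. Then
  \begin{equation}\label{eq:small}
    F\le C\eta,\qquad\|v\|^2\le C\eta .
  \end{equation}
  Write $\langle g\rangle_\zeta$ for the mean of $g$ over $B(\zeta,1/2)$. For
  $|z|\ge2|\zeta|$ the number $z/(z-\zeta)$ has real part at least $2/3$ and
  modulus at most $2$. So \eqref{eq:cauchy} with $s=1/2$ yields
  \begin{equation}\label{eq:square}
    \tfrac23-C\eta\le\pi|\langle u_1^2\rangle_\zeta|\le2+C\eta,
    \qquad|\zeta|\le R/2 .
  \end{equation}

  \underline{Step 6:} We transfer these bounds to
  $U(\zeta):=\langle u_1\rangle_\zeta$. With $B=B(\zeta,1/2)$, every
  $g\in H^1(B)$ satisfies
  \begin{equation}\label{eq:disc}
    |\langle g^2\rangle_\zeta-\langle g\rangle_\zeta^2|
    \le C\|\nabla g\|_B\|\db g\|_B .
  \end{equation}
  Indeed, both sides are unchanged when a constant is added to $g$, so let
  $\langle g\rangle_\zeta=0$. Let $g_0$ be the orthogonal projection of $g$ onto
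  the holomorphic functions in $L^2(B)$. As $g-(\pi z)^{-1}*(1_B\db g)$ is
  holomorphic in $B$, we have $\|g-g_0\|_B\le C\|\db g\|_B$. Furthermore
  $g_0(\zeta)=\langle g_0\rangle_\zeta=0$, and so $\int_Bg_0^2=0$. Thus
  $|\int_Bg^2|\le2\|g\|_B\|g-g_0\|_B$, and Poincar\'e's inequality proves
  \eqref{eq:disc}.

  By \eqref{eq:Au}, \eqref{eq:rough} and \eqref{eq:small} we have
  $\|\db u_1\|_{B_R}\le C\eta^{1/2}$ and
  $\|\nabla u_1\|_{B_R}\le C\eta^{-1/2}$. Together with \eqref{eq:square} and
  \eqref{eq:disc}, this shows that $|U|\le C$ on $B_{R/2}$. The integrable
  kernel $k(z):=(1-4|z|^2)_+/(\pi z)$ satisfies
  $\db k=\delta-\frac4\pi1_{B_{1/2}}$. Hence $u_1-U=k*\db u_1$ on $B_{R/2}$, and
  \begin{equation}\label{eq:uU}
    \|u_1-U\|_{B_{R/2}}\le C\eta^{1/2}.
  \end{equation}
  Now let $|\zeta|\le\rho$. Then $B(\zeta,1)\subset B_{R/2}$, so
  $\|u_1\|_{B(\zeta,1)}\le C$. Since $\|\nabla g\|=2\|\db g\|$ for compactly
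  supported $g$, cutting off gives $\|\nabla u_1\|_{B(\zeta,1/2)}\le C$. This
  bounds $\nabla U(\zeta)=\langle\nabla u_1\rangle_\zeta$. It also improves the
  error in \eqref{eq:disc} to $C\eta^{1/2}$. As $2/(3\pi)>1/5$, we conclude from
  \eqref{eq:square} that, for small $\eta$,
  \begin{equation}\label{eq:U}
    |U|^2\ge1/5,\qquad|\nabla U|\le C\qquad\text{on }B_\rho .
  \end{equation}

  \underline{Step 7:} Let $g\in C_0^\infty(B_\rho)$ and $\tilde g:=g/U$. By
  \eqref{eq:U}, $\|\tilde g\|_{H^1}\le C\|g\|_{H^1}$. The second equation in
  \eqref{eq:system} gives $Vu_1=2\I\partial v_2-\I\kappa v_1$, so that
  \[
    \int Vg=\int V(U-u_1)\tilde g
    -\I\int\big(2v_2\,\partial\tilde g+\kappa v_1\tilde g\big).
  \]
  By \eqref{eq:small} and \eqref{eq:uU}, the modulus of the right hand side is
  at most $C\eta^{1/2}\|g\|_{H^1}$. This proves \eqref{eq:goal}.
\end{proof}

\section{Spectrum in the gap}

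\begin{theorem}[Rigidity of the gap]\label{thm:rigidity}
  Let $V\in L^\infty_{\rm loc}(\R^2)$. If $\sigma(D)\cap(-m,m)=\emptyset$, then
  $V=0$ almost everywhere. More precisely, if $\rho\ge1$, $|V|\le M$ on
  $B(x,8\rho)$ and $N(x,\rho)>0$, then
  \begin{equation}\label{eq:depth}
    \dist(0,\sigma(D))^2\le m^2-\frac1{(C_0\rho)^2}
    \exp\Big(-\frac{2C_0}{N(x,\rho)^2}\Big),
  \end{equation}
  where $C_0=C_0(m,M)$. In particular, every spectral gap of $D$ is shorter than
  $2m$ unless $V$ is constant, and every nonzero $V$ that tends to zero at
  infinity has an eigenvalue in $(-m,m)$.
\end{theorem}

\begin{proof}
  Inequality \eqref{eq:depth} follows from the spectral theorem and
  Theorem~\ref{thm:local} with $L=C_0\rho\exp(C_0/N(x,\rho)^2)$. If $V$ is not
  zero almost everywhere, then $N(x,1)>0$ for some $x$, which gives the first
  claim. A gap of length at least $2m$ contains an interval $(E-m,E+m)$, and
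  the first claim, applied to $V-E$, shows that $V=E$. If $V$ tends to zero at
  infinity, the spectrum in $(-m,m)$ is discrete by Weyl's theorem.
\end{proof}

The exponential dependence on $N(x,\rho)^{-2}$ cannot be improved.

\begin{proposition}
  Let $V=t\,\partial_1W$ with a nonzero real $W\in C_0^\infty(\R^2)$. There are
  $c,C>0$ such that, for all small $t>0$,
  \[
    \e^{-C/t^2}\le m^2-\dist(0,\sigma(D))^2\le\e^{-c/t^2}.
  \]
\end{proposition}

\begin{proof}
  The lower bound is \eqref{eq:depth}, since $N(x,\rho)$ is proportional to $t$.
  For the upper bound let $B\supset\supp W$ be a disc. Integrating by parts in
  $(\phi,V\sigma_3\phi)$, we get
  \begin{align*}
    \|D\phi\|^2-m^2\|\phi\|^2
    &\ge\tfrac12\|\nabla\phi\|^2-\|V\phi\|^2-4mt\|W\phi\|\|\nabla\phi\|\\
    &\ge\tfrac14\|\nabla\phi\|^2-C't^2\|\phi\|_B^2 .
  \end{align*}
  It remains to use that $-\Delta-\lambda1_B\ge-\e^{-c'/\lambda}$ in $L^2(\R^2)$
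  for some $c'>0$ and all small $\lambda>0$, see Simon \cite{Si}.
\end{proof}

\begin{remark}
  For extended potentials, large discs turn \eqref{eq:depth} into a power law.
  Let $V$ be $\Z^2$-periodic with $|V|\le M$, and let $\nu>0$ be its $H^{-1}$
  norm on the torus. Multiplying a periodic test function by a finite part of a
  periodic partition of unity shows that $N(0,\rho)\ge c\rho\nu$ for
  $\rho\ge10$. The choice $\rho=10M/\nu$ then gives
  $\dist(0,\sigma(D))^2\le m^2-c(m,M)\nu^2$.
\end{remark}

\section{Essential spectrum and infinitely many eigenvalues}

We now apply Theorem~\ref{thm:local} on infinitely many discs. As in \cite{CS}
and \cite{DHKS}, trial functions with disjoint supports produce spectral
subspaces of infinite dimension.

\begin{theorem}[Converse of Weyl's theorem]\label{thm:weyl}
  For $V\in L^\infty(\R^2)$ the following are equivalent:
  \begin{enumerate}
    \item[(a)] $\ess(D)\cap(-m,m)=\emptyset$.
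    \item[(b)] $N(x,1)\to0$ as $|x|\to\infty$.
    \item[(c)] $(D-\I)^{-1}-(D_0-\I)^{-1}$ is compact.
    \item[(d)] $\ess(D)=(-\infty,-m]\cup[m,\infty)$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  If (b) fails, Theorem~\ref{thm:local} applies with $\rho=1$ and a fixed $L$ on
  infinitely many disjoint discs $B(x_n,L)$. The trial functions $\phi_n$ are
  mutually orthogonal, and so are the $D\phi_n$. Hence
  $\|D\phi\|^2\le(m^2-L^{-2})\|\phi\|^2$ on a space of infinite dimension, and
  (a) fails by the min-max principle.

  Assume (b). Since $V$ is bounded, $V(\cdot+j)\to0$ weak-$*$ in $L^\infty(B_1)$
  as $j\to\infty$ in $\Z^2$. Choose a partition of unity $\chi_j=\chi(\cdot-j)$
  with $\chi\in C_0^\infty(B_1)$. By Rellich's theorem, the products
  $\chi\,\bar g\cdot h$ with $g$ and $h$ in the unit ball of $H^1(B_1,\C^2)$
  form a precompact set in $L^1(B_1)$. Weak-$*$ convergence is uniform on such a
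  set. Therefore
  \[
    |(g,\chi_jVh)|\le\varepsilon_j\|g\|_{H^1(B(j,1))}\|h\|_{H^1(B(j,1))},
    \qquad\varepsilon_j\to0 .
  \]
  Summing over $j$, we see that $V:H^1\to H^{-1}$ is the norm limit of the
  compact operators $\sum_{|j|\le n}\chi_jV$. The domain of $D$ is $H^1$, so
  $(D-\I)^{-1}$ maps $H^{-1}$ to $L^2$ by duality. Now (c) follows from the
  resolvent identity. Finally, (c) implies (d) by Weyl's theorem, and (d)
  implies (a).
\end{proof}

The next result allows arbitrary singularities in a bounded region.

\begin{theorem}\label{thm:many}
  Assume that $|V|\le M$ outside a closed disc, and let $\widetilde D$ be any
  self-adjoint operator in $L^2(\R^2,\C^2)$ that acts as $D$ on smooth functions
  with compact support outside this disc. Suppose that there are
  $|x_n|\to\infty$ and $1\le\rho_n\le|x_n|/(2C_0)$ such that
  \[
    N(x_n,\rho_n)^2\log\frac{|x_n|}{2\rho_n}\ge C_0 .
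  \]
  Then the spectral projection of $\widetilde D$ for $(-m,m)$ has infinite rank.
\end{theorem}

\begin{proof}
  Along a subsequence, the discs $B(x_n,|x_n|/2)$ are disjoint from each other
  and from the given disc. Theorem~\ref{thm:local} provides a trial function in
  each of them. Every nonzero $\phi$ in their span satisfies
  $\|\widetilde D\phi\|<m\|\phi\|$, so the spectral projection is injective on
  this span.
\end{proof}

\begin{remark}
  The hypothesis holds if $\limsup_{|x|\to\infty}N(x,1)^2\log|x|=\infty$. It
  also holds if $V=|x|^{-\alpha}\sin x_1$ near infinity with $0<\alpha<1$,
  because $N(x,\rho)\ge c\rho|x|^{-\alpha}$ for $\rho=|x|/(2C_0)$ and large
  $|x|$. The condition is not necessary: the dipole potentials of \cite{CS}
  decay too fast to satisfy it.
\end{remark}

\section{Three dimensions}

In this section $A=-\I\sum_{j=1}^3\sigma_j\partial_j$ acts in $L^2(\R^3,\C^2)$,
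and
\[
  D_0=\begin{pmatrix}A&m\\ m&-A\end{pmatrix},\qquad D=D_0+V .
\]
For $\Psi=(\psi,\phi)\in H^1(\R^3,\C^4)$ we have
\begin{equation}\label{eq:3d}
  \|D\Psi\|^2-m^2\|\Psi\|^2=\|(A+V)\psi\|^2+\|(A-V)\phi\|^2+4m\re(\phi,V\psi).
\end{equation}
By Hardy's inequality this is nonnegative if $V$ is supported in $B_1$ and
$\|V\|_\infty$ is small. Thus Theorem~\ref{thm:rigidity} has no analogue here.
The equivalence of (a) and (d) in Theorem~\ref{thm:weyl}, however, remains true.

\begin{theorem}\label{thm:3d}
  Let $V\in L^\infty(\R^3)$ and $\ess(D)\cap(-m,m)=\emptyset$. Then
  $V(\cdot+x_n)\to0$ weak-$*$ for some sequence with $|x_n|\to\infty$, and
  $\ess(D)=(-\infty,-m]\cup[m,\infty)$. In particular, for a bounded nonconstant
  potential that is periodic with respect to a lattice of full rank, every
  spectral gap is shorter than $2m$.
\end{theorem}

\begin{proof}
  \underline{Step 1:} Let $\Omega$ be the set of weak-$*$ limits of
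  $V(\cdot+x_n)$ along sequences with $|x_n|\to\infty$. It is nonempty, weak-$*$
  closed and translation invariant. We need the inclusion
  \begin{equation}\label{eq:limit}
    \sigma(D_0+W)\subset\ess(D),\qquad W\in\Omega,
  \end{equation}
  which is of a standard type, compare Last and Simon \cite{LaS}. To prove it,
  note that $(D_0+V(\cdot+x_n)\pm\I)^{-1}g$ is bounded in $H^1$ for $g\in L^2$.
  By Rellich's theorem, its only weak limit point is $(D_0+W\pm\I)^{-1}g$. The
  resolvents thus converge weakly, and hence strongly. If $h\in C_0^\infty(\R)$
  is supported outside $\ess(D)$, then $h(D)$ has finite rank, so its translates
  tend to zero strongly. Therefore $h(D_0+W)=0$, which proves \eqref{eq:limit}.

  It now suffices to show that $0\in\Omega$. For the last claim, one applies
  this to $V-E$ and notes that $\Omega$ consists of translates of the potential
  in the periodic case. Fix $W\in\Omega$.

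  \underline{Step 2:} We claim that $0\in\sigma(A+W)$. This is an index argument
  of the kind underlying the spectral localizer of Loring and Schulz-Baldes
  \cite{LS}. Let $\tau_1,\tau_2,\tau_3$ be Pauli matrices acting on a second
  factor $\C^2$, and put $K_\pm:=A+W\pm\I\varepsilon\,x\cdot\tau$ on
  $\{\Phi\in H^1:|x|\Phi\in L^2\}$. Then
  \[
    \|K_\pm\Phi\|^2=\|(A+W)\Phi\|^2+\varepsilon^2\||x|\Phi\|^2
    \pm\varepsilon(\Phi,\Sigma\Phi),\qquad\Sigma:=\sum_j\sigma_j\otimes\tau_j .
  \]
  The matrix $\Sigma$ has the simple eigenvalue $-3$ and the triple eigenvalue
  $1$, and $-\Delta+\varepsilon^2|x|^2$ has the simple lowest eigenvalue
  $3\varepsilon$. For $W=0$ it follows that $K_+$ is a Fredholm operator with
  one-dimensional kernel whose adjoint $K_-$ is injective. Since $W$ is
  relatively compact, $K_+$ has index one for our $W$ as well. An element of its
  kernel satisfies $\|(A+W)\Phi\|^2\le3\varepsilon\|\Phi\|^2$. Letting
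  $\varepsilon\to0$ proves the claim.

  \underline{Step 3:} By \eqref{eq:limit}, the expression \eqref{eq:3d} with $W$
  in place of $V$ is nonnegative. Rescaling $\phi$ by a complex factor, we find
  \[
    2m|(\phi,W\psi)|\le\|(A-W)\phi\|\,\|(A+W)\psi\| .
  \]
  As in Step~1 of the proof of Theorem~\ref{thm:local}, every $\psi\in H^1$ can
  therefore be written as $u+v$ with
  \[
    Au+Wv=(A+W)\psi,\qquad Av+Wu=0,\qquad 2m\|v\|\le\|(A+W)\psi\| .
  \]
  Here $\|\nabla u\|=\|Au\|\le C\|(A+W)\psi\|$. Step~2 then gives pairs
  $u_n\ne0$, $v_n$ with $\|\nabla u_n\|^2+\|v_n\|^2\le n^{-1}\|u_n\|^2$. Fix
  $\rho>0$. Averaging over the centers, we find balls $B(y_n,\rho)$ on which the
  same inequality holds and $u_n$ does not vanish identically. Translate these
  balls to $B_\rho$ and normalize $u_n$ in $L^2(B_\rho)$. Along a subsequence,
  $u_n$ tends to a nonzero constant and $v_n$ to zero in $L^2(B_\rho)$. The
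  equation $W(\cdot+y_n)u_n=-Av_n$ shows that $W(\cdot+y_n)\to0$ weak-$*$ on
  $B_\rho$. As $\rho$ is arbitrary, $0\in\Omega$.
\end{proof}

\end{document}
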